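# A short proof of the Samorodnitsky–Shen theorem on the location of the supremum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samorodnitsky and Shen proved that the location of the supremum of a stationary process on $[0,T]$ has a càdlàg density in $(0,T)$, with universal bounds on its size and variation. If the supremum is attained only once, the density is also bounded away from zero. We give a short, elementary proof of the whole theorem. One identity writes each difference quotient of the distribution function as a nonincreasing plus a nondecreasing function, both nonnegative. By Helly's selection theorem there is a density of the same form, and the regularity and all the upper bounds follow at once. A union bound gives the lower bound, with an explicit constant.

## 1. The theorem

Let $X=(X(t))_{t\in\mathbb R}$ be a real-valued stationary process with upper semicontinuous paths. Write $M[a,b]$ for its maximum on $[a,b]$, and $\tau[a,b]$ for the leftmost point of $[a,b]$ where this maximum is attained.

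As is implicit in [1], the maxima $M[a,b]$ are understood to be random variables whose joint law is invariant under time shifts. This is automatic for a separable stationary process. Since $\{\tau[a,b]\le t\}=\{M[a,t]=M[a,b]\}$ for $t\in[a,b]$, each $\tau[a,b]$ is a random variable, and $\tau[a+s,b+s]$ has the law of $\tau[a,b]+s$.

Fix $T>0$ and put
$$\tau=\tau[0,T],\qquad F(t)=P(\tau\le t).$$
*Assumption $\mathrm U_T$* says that the maximum on $[0,T]$ is almost surely attained at only one point.

For a function $g$ on $(a,b)$, let $\mathrm{TV}_{(a,b)}(g)$ be the supremum of $\sum_i|g(s_{i+1})-g(s_i)|$ over $a<s_1<\dots<s_n<b$. Define $\mathrm{TV}^{+}$ and $\mathrm{TV}^{-}$ in the same way, with positive and negative parts in place of absolute values.

**Theorem 1** (Samorodnitsky and Shen [1, Theorem 3.1]). *The law of $\tau$ is absolutely continuous on $(0,T)$. The right derivative $f$ of $F$ exists at every point of $(0,T)$ and is a density there. It is right continuous and has left limits. With $m(t)=\min(f(t),f(t-))$, the following hold.*

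**(a)** *The limits $f(0+)$ and $f(T-)$ exist in $[0,\infty]$.*

**(b)** *$f(t)\le\max\bigl(\frac1t,\frac1{T-t}\bigr)$ for $0<t<T$.*

**(c)** *Under $\mathrm U_T$, $\inf_{0<t<T}f(t)>0$.*

**(d)** *$\mathrm{TV}_{(t_1,t_2)}(f)\le m(t_1)+m(t_2)$ for $0<t_1<t_2<T$.*

**(e)** *$\mathrm{TV}^+_{(0,\varepsilon)}(f)\le m(\varepsilon)$ and $\mathrm{TV}^-_{(T-\varepsilon,T)}(f)\le m(T-\varepsilon)$ for $0<\varepsilon<T$.*

**(f)** *$f(0+)<\infty$ if and only if $\mathrm{TV}_{(0,\varepsilon)}(f)<\infty$ for some (equivalently, every) $\varepsilon\in(0,T)$, and then*
$$\mathrm{TV}_{(0,\varepsilon)}(f)\le f(0+)+m(\varepsilon).$$
*Likewise, $f(T-)<\infty$ if and only if $\mathrm{TV}_{(T-\varepsilon,T)}(f)<\infty$ for some (equivalently, every) $\varepsilon\in(0,T)$, and then*
$$\mathrm{TV}_{(T-\varepsilon,T)}(f)\le m(T-\varepsilon)+f(T-).$$

## 2. Earlier proofs, and what is new

The proof in [1] obtains absolute continuity by a packing argument and then compares the densities for windows of different lengths. Separate arguments control an exceptional set and establish right differentiability, one-sided limits and the variation bounds. Part (c) is proved by contradiction, using the variation bounds and the ergodic decomposition.

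The theorem, without (c), was extended to general "intrinsic location functionals" in [2] and to stationary increments in [3]. Aurzada and Helmer [6] recently extended absolute continuity to random fields, following the original packing argument. For self-similar processes with stationary increments, Shen [4] expresses the density through a point process of local maxima, using the regularity of the density as an input.

The most conceptual earlier proof that I know is that of Luo, Shen and Shen [5]. They first prove a preliminary density bound and continuity with respect to the window. They then construct a partial order and a point process in $\mathbb R^3$, and identify two vague limits in terms of its mean measure. Finally they compare two shifted windows to compute the distributional derivative of the density. This yields a conservation law and the variation constraints. Part (c) is false in their generality.

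Two ingredients below are due to these authors. The comparison of two shifted windows appears in [5], and the fact that two locations in the overlap of their windows must agree is singled out in [3]. Also, the *statement* of Proposition 2 below can be deduced from Theorem 1 by the Jordan decomposition, and is implicit in the description of the extreme laws in [2].

What is new is the proof.

* Identity (1) exhibits a decomposition into monotone functions *before any limit is taken*. Existence of the density, its regularity, and (a), (b), (d), (e), (f) then follow together. No preliminary proof of absolute continuity, point process or generalized derivative is needed.
* Part (c) has a direct proof that uses neither the variation bounds nor ergodic theory. It gives the explicit estimate
$$f(t)\ \ge\ \frac1T\,P\bigl(M[0,T]=M[-T,2T]\bigr)\ >\ 0 .$$

Apart from elementary integration, the only tool is **Helly's selection theorem**: a sequence of monotone functions on an open interval, uniformly bounded on each compact subinterval, has a pointwise convergent subsequence.

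## 3. Proof of Theorem 1

### 3.1. The density is a sum of two monotone functions

**Proposition 2.** *There are right-continuous functions $u,v:(0,T)\to[0,\infty)$, with $u$ nonincreasing and $v$ nondecreasing, such that*
$$F(b)-F(a)=\int_a^b(u+v)\qquad(0<a<b<T).$$

*Proof.* Let $0<h<T$ and $\sigma=\tau[-h,T-h]$. By stationarity, $\sigma$ has the law of $\tau-h$.

If $\sigma$ and $\tau$ both lie in the overlap $[0,T-h]$ of the two windows, then both equal $\tau[0,T-h]$. Hence $\sigma\le\tau$ always, and $0\le\sigma<\tau$ forces $\tau>T-h$. So for $0<t<T-h$,
$$
\begin{aligned}
F(t+h)-F(t)&=P(\sigma\le t<\tau)\\
&=P(\sigma<0,\ \tau>t)+P(0\le\sigma\le t,\ \tau>T-h).
\end{aligned}\tag{1}
$$
For $t\in(0,T)$, call the last two probabilities $h\,u_h(t)$ and $h\,v_h(t)$. Then $u_h$ is nonincreasing, $v_h$ is nondecreasing, and both are nonnegative. Integrating (1) gives
$$\int_a^b(u_h+v_h)=\frac1h\int_b^{b+h}F-\frac1h\int_a^{a+h}F\qquad(0\le a<b\le T-h).\tag{2}$$

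The right side is at most $1$. By monotonicity, $u_h(t)\le 1/t$ and $v_h(t)\le1/(T-h-t)$ for $0<t<T-h$. Helly's theorem therefore gives a sequence $h\downarrow0$ along which $u_h\to u$ and $v_h\to v$ pointwise on $(0,T)$.

For $0<a<b<T$, the left side of (2) tends to $\int_a^b(u+v)$ by bounded convergence. The right side tends to $F(b)-F(a)$ because $F$ is right continuous. Finally, replace the monotone functions $u$ and $v$ by their right-continuous versions, which changes only countably many values. ∎

### 3.2. Everything except (c)

By Proposition 2, $f=u+v$ is a density of $\tau$ on $(0,T)$. It is right continuous, so it is the right derivative of $F$ at every point. It has left limits because $u$ and $v$ are monotone. Monotonicity and nonnegativity also give (a).

Part (b) follows from
$$1\ \ge\ \int_0^tu+\int_t^Tv\ \ge\ t\,u(t)+(T-t)\,v(t)\ \ge\ \min(t,T-t)\,f(t).$$

For the variation bounds, set $m(0)=f(0+)$ and $m(T)=f(T-)$. For $0<t<T$ we have
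$$u(t+)=\min(u(t),u(t-))\le m(t),\qquad v(t-)=\min(v(t),v(t-))\le m(t).$$
Also $u(0+)\le m(0)$ and $v(T-)\le m(T)$. Between any two points, $f$ falls by at most the fall of $u$ and rises by at most the rise of $v$. Hence for all $0\le a<b\le T$,
$$\mathrm{TV}^-_{(a,b)}(f)\le u(a+)\le m(a),\qquad \mathrm{TV}^+_{(a,b)}(f)\le v(b-)\le m(b).$$
This contains (e). Adding the two bounds gives
$$\mathrm{TV}_{(a,b)}(f)\le m(a)+m(b)\qquad(0\le a<b\le T).\tag{3}$$
This contains (d) and both inequalities in (f). It also shows that a finite limit at an endpoint makes the corresponding variation in (f) finite for every $\varepsilon$. Conversely, a function of finite variation on an interval is bounded there. This proves (f).

### 3.3. The lower bound (c)

Let
$$Y_k=M[kT,(k+1)T],\qquad A=\{Y_0\ge\max(Y_{-1},Y_1)\}=\{M[0,T]=M[-T,2T]\}.$$
We show that $P(A)>0$, and that $f\ge P(A)/T$ under $\mathrm U_T$.

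Put $V_k=e^{Y_k}$ if $Y_k\ge Y_{k-1}$, and $V_k=-e^{Y_k}$ otherwise. Outside $A$, one of the following holds:
$$Y_{-1}\le Y_0<Y_1,\qquad Y_{-1}>Y_0\le Y_1,\qquad Y_{-1}>Y_0>Y_1.$$
In each case $V_0<V_1$. But $E\arctan V_0=E\arctan V_1$ by stationarity, so $P(A)>0$.

Now let $h=T/n$ and consider the events
$$B_s=\{M[s,s+h]=M[s-T,s+T]\},\qquad s\in\mathbb R.$$
They all have the same probability. On $A$, the maximum over $[-T,2T]$ is attained in some $[kh,(k+1)h]$ with $0\le k<n$, and then $B_{kh}$ occurs. Thus $P(B_s)\ge P(A)/n$ for every $s$.

Let $0<t<T-h$. On $B_t$, the maximum over $[0,T]$ is attained in $[t,t+h]$, so under $\mathrm U_T$ we have $\tau\in[t,t+h]$ almost surely on $B_t$. Since $\tau$ has no atom at $t$,
$$\frac{F(t+h)-F(t)}h\ \ge\ \frac{P(B_t)}h\ \ge\ \frac{P(A)}T .$$
Letting $n\to\infty$ gives $f(t)\ge P(A)/T$ for every $t\in(0,T)$. This completes the proof of Theorem 1. ∎

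## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. General random locations

The proof is not shorter at the expense of generality. Consider a stationary intrinsic random location in the sense of [5]. This is a family of random variables $L(I)\in I\cup\{\infty\}$, indexed by compact intervals, such that:

* $L(I+s)$ has the law of $L(I)+s$;
* if $J\subset I$ and $L(I)\in J$, then $L(J)=L(I)$;
* if $J\subset I$ and $L(J)\ne\infty$, then $L(I)\ne\infty$.

Put $\sigma=L([-h,T-h])$ and $\tau=L([0,T])$. If one of them lies in $[0,T-h]$, then the other is finite, and it either equals the first or lies outside $[0,T-h]$. So for $0<t<T-h$, the inequality $\tau\le t$ implies $\sigma\le t$, and $0\le\sigma\le t<\tau$ implies $\tau>T-h$.

These are the only pathwise facts needed for (1). Sections 3.1 and 3.2 therefore apply unchanged, and prove Theorem 1 without (c) for all such locations. This recovers the corresponding results of [2, 3, 5].

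### 4.2. Processes with few local maxima

The second theorem of [1] also has a short proof. *Assumption L* says that
$$K=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}P\bigl(X\text{ has a local maximum in }(0,\varepsilon)\bigr)<\infty .$$

**Theorem 3** ([1]). *Under Assumption L, $f(0+)$ and $f(T-)$ are finite and $\mathrm{TV}_{(0,T)}(f)\le f(0+)+f(T-)$. If in addition $X$ has continuous paths and satisfies $\mathrm U_T$, then either $f\equiv1/T$ or $\int_0^Tf<1$.*

*Proof.* If $\tau\in(t,t+h)\subset(0,T)$, then $X$ has a local maximum in $(t,t+h)$. Hence $f\le K$, and the first assertion follows from (3).

For the second, suppose $\int_0^Tf=1$, and write $\tau_s=\tau[s,s+T]$ for rational $s$. Almost surely, each $\tau_s$ is irrational, is interior to its window, and is the only maximizer there. In particular, $S=\{\tau_s:s\in\mathbb Q\}$ consists of local maxima.

For an integer $R\ge1$, let $N_n$ count the intervals $(k/n,(k+1)/n)\subset(-R,R)$ that contain a local maximum. Then $\#(S\cap(-R,R))\le\liminf N_n$ and $EN_n\to2RK$. By Fatou's lemma, $S$ is almost surely locally finite.

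Let $x<y$ be consecutive points of $S$. The map $s\mapsto\tau_s$ is nondecreasing, as in Section 3.1. So there are rational sequences $s_n$ and $s_n'$, with a common limit $r$, such that $\tau_{s_n}=x$ and $\tau_{s'_n}=y$. Then $x,y\in[r,r+T]$, and continuity gives
$$X(x)=M[r,r+T]=X(y).$$
Uniqueness now forces $y>s_n+T$ and $x<s_n'$. Hence $x=r$ and $y=r+T$.

Thus all the $\tau_s$ are almost surely congruent modulo $T$. Since $\tau_s$ has the law of $\tau+s$, the law of $\tau$ modulo $T$ is invariant under a dense set of rotations. It is therefore uniform, and right continuity gives $f\equiv1/T$. ∎
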